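\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=0.9in]{geometry}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Ord}{\mathcal{O}}

\begin{document}

\begin{center}
{\large\bfseries Phase Dynamics of Airy Condensates at Arbitrary Mean-Field Strength}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
Simulations have suggested the cubic-in-time phase of an Airy-shaped Bose--Einstein condensate as a calibrated probe of weak interactions. Here we derive the late-time wave function near the main lobe from the one-dimensional Gross--Pitaevskii equation, for repulsive or attractive coupling of any strength. The result covers the single Airy packet and the fully interacting Airy--Gaussian collision, with an error $\Ord(\ln t/t)$ that is uniform in the truncation. The lobe takes a Painlev\'e~II shape with an explicit amplitude. It keeps its noninteracting acceleration and cubic phase, and gains a logarithmic phase whose prefactor is exactly proportional to the coupling. The fitted cubic coefficient is therefore asymptotically linear in the coupling also outside the perturbative regime, with a closed-form slope that needs no calibration.
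\end{quote}

\section{Introduction}

The phase of a Bose--Einstein condensate (BEC) can be observed by interference \cite{andrews}. It records both the motion of the cloud and its mean-field energy \cite{dalfovo}, and any interferometric use of a condensate has to separate the two.

The Airy wave packet of Berry and Balazs \cite{berry} is attractive for this purpose. Its profile follows a parabola in free space and accumulates a phase that is cubic in time. Both properties survive a finite-energy truncation for a limited time \cite{siviloglou}. Related cubic phases have been measured with water waves \cite{rozenman} and with atoms \cite{amit}.

Pellner and Rozenman \cite{pellner} recently extracted the cubic coefficient $c_3$ from simulated collisions of Airy condensates. For the Airy--Gaussian (Ai-G) geometry they found a linear dependence on the coupling $g$ within $|g/\hbar|\le0.5\,\mathrm{mm/s}$. The slope is obtained numerically, the fit window is calibrated at $g=0$, and linearity is lost at larger coupling. Their subsequent closed-form theory \cite{pellner2} adds a constant force, within the linear Schr\"odinger equation.

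In parallel, nonlinear optics has provided exact accelerating solutions whose profile is a second Painlev\'e transcendent \cite{giannini,kaminer,lotti}. The role of this transcendent at nonlinear caustics was studied in Refs.~\cite{haberman,suleimanov,kitaev}, by Suleimanov for the nonlinear Schr\"odinger equation at large times. An Airy input is not one of the exact solutions. It reshapes and can shed solitons \cite{fattal}, whose parameters follow from the Zakharov--Shabat problem \cite{allayarov}. Closest to the present question, Ruiz-Jim\'enez, N\'obrega and Porras \cite{ruiz} found numerically, in media with nonlinear losses, that an Airy beam is attracted to the stationary beam with the same inward-travelling amplitude.

The goal of this work is to obtain the late-time phase of the interacting Airy condensate without expanding in $g$. The scattering data of the initial state are reduced to a Landau--Zener crossing, and the inverse problem is solved near the caustic with an error bound. This proves the lossless form of the selection rule of Ref.~\cite{ruiz} and supplies the full phase, including its constant and its dependence on the truncation. The linear response of Ref.~\cite{pellner} thereby becomes an explicit law that holds at late times for every coupling strength.

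\section{Theoretical Model}

A quasi-one-dimensional condensate in free space is considered, normalized to unity. With the Airy length $x_0$ and the variables $\xi=x/x_0$ and $\tau=\hbar t/(mx_0^2)$, the Gross--Pitaevskii equation reads
\begin{equation}\label{gpe}
\ii\psi_\tau=-\tfrac12\psi_{\xi\xi}+\gamma|\psi|^2\psi,\qquad \gamma=\frac{mx_0\,g}{\hbar^2}.
\end{equation}

\subsection{Airy and Airy--Gaussian Initial States}

The initial state is
\begin{equation}\label{init}
\psi(\xi,0)=C\left[\Ai(\xi)\,e^{a\xi}+G(\xi)\right],\qquad 0<a\le1,\quad C>0 .
\end{equation}
For the single packet, $G=0$ and $C^2=\sqrt{8\pi a}\,e^{-2a^3/3}$. For the Ai-G collision, $G$ is a Gaussian of any amplitude, width, position and momentum. The sum evolves under Eq.~\eqref{gpe}, so the interaction between the two packets is included.

For $g\ne0$ it is convenient to set
\begin{equation}
\sigma=\operatorname{sgn}g,\qquad q=\sqrt{|\gamma|}\,\psi,\qquad \kappa=C\sqrt{|\gamma|}.
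\end{equation}
The parameter $\kappa^2$ measures the mean-field energy of the main lobe. The only assumptions are that $G$ is a Schwartz function and that
\begin{equation}\label{class}
\kappa\le M,\qquad |G|+|G'|+|G''|\le Me^{-\xi^2/M}
\end{equation}
for some $M$, which may be arbitrarily large. The packet is observed in the comoving region $|y|\le L$, where
\begin{equation}
y=\xi-\frac{\tau^2}{4},\qquad \Phi_0=\frac{\tau\xi}{2}-\frac{\tau^3}{12}
\end{equation}
are the distance from the caustic and the Berry--Balazs phase. Unless stated otherwise, the constants in $\Ord(\cdot)$ depend only on $M$ and $L$. In particular, they do not depend on $a$.

\subsection{Scattering Representation}

For a complex number $z$, let $[z]=\left(\begin{smallmatrix}0&z\\ \sigma\bar z&0\end{smallmatrix}\right)$. The Zakharov--Shabat problem at wavenumber $k$ is
\begin{equation}\label{zs}
v'=[f]\,v,\qquad f=q(\xi,0)\,e^{-\ii k\xi},\qquad
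v(-\infty)=\binom01,\qquad v(+\infty)=\binom{\mathcal B(k)}{\mathcal A(k)},
\end{equation}
and $R=\mathcal B/\mathcal A$ is the reflection coefficient. The state \eqref{init} is a Schwartz function that decays faster than any exponential as $\xi\to+\infty$. Hence $\mathcal A$ and $\mathcal B$ are analytic in the upper half-plane and continuous up to the real axis.

The inverse scattering transform \cite{zs,akns} then gives the solution as follows. Let $\mathcal C$ follow the real axis, apart from a semicircle passing above all zeros of $\mathcal A$, and let
\begin{equation}\label{kernel}
F(\xi)=\frac1{2\pi}\int_{\mathcal C}R(k)\,e^{\ii k\xi-\ii k^2\tau/2}\,\dd k .
\end{equation}
Write $F_\xi(s)=F(\xi+s)$, and let $H$ be the Hankel operator on $L^2(0,\infty)$ with kernel $F(\xi+s+s')$. The solution of the Marchenko equation is
\begin{equation}\label{marchenko}
q(\xi,\tau)=\mathcal N[F](\xi)\equiv F(\xi)+\sigma\int_0^\infty F_\xi(s)\,
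\bigl(H^*(1-\sigma HH^*)^{-1}F_\xi\bigr)(s)\,\dd s .
\end{equation}
Simple zeros of $\mathcal A$ give the usual soliton terms. The contour form also covers multiple and real zeros \cite{zhou}.

Two elementary properties are used below. Multiplying $F$ by $e^{\ii(c+p\xi)}$, with real $c$ and $p$, multiplies $\mathcal N[F]$ by the same factor. Moreover, $\|H\|$ is at most the supremum of the modulus of the Fourier transform of $F$.

\subsection{Nonlinear Airy Profile}

Ablowitz and Segur \cite{as} showed that the real function $P_r=\mathcal N[r\Ai]$ solves the second Painlev\'e equation,
\begin{equation}\label{pii}
P_r''=yP_r+2\sigma P_r^3,\qquad P_r(y)\sim r\Ai(y)\quad(y\to+\infty).
\end{equation}
The Fourier transform of $\Ai$ is $e^{\ii k^3/3}$, so here $\|H\|\le r$. Thus $P_r$ exists on the whole line and depends smoothly on $r$, for $0\le r<1$ if $\sigma=1$ and for all $r\ge0$ if $\sigma=-1$. The waves $e^{\ii\Phi_0}P_r(y)$ are the accelerating solutions of Refs.~\cite{giannini,kaminer}.

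\subsection{Heterodyne Phase Signal}

Phase-shifting interferometry against a separately propagated reference of known phase yields the complex field \cite{pellner}. After removal of the Airy carrier $\tau/2$, the signal and its unwrapped phase are
\begin{equation}\label{signal}
S(\tau)=\int_{-L}^{L}w(y)\,e^{-\ii\tau\xi/2}\,\psi(\xi,\tau)\,\dd y,\qquad \phi(\tau)=\arg S(\tau),
\end{equation}
with a real, square-integrable window $w$. For the ideal noninteracting packet, $\phi=-\tau^3/12$ up to a constant.

\section{Analytical Results}

\subsection{Late-Time Airy and Airy--Gaussian Phase}

The result is expressed through three functions of $k>0$,
\begin{gather}
\nu(k)=\nu_0\,e^{-2ak^2},\qquad \nu_0=\frac{\gamma C^2}{2\pi},\qquad
r(k)=\bigl|1-e^{-2\pi\nu(k)}\bigr|^{1/2},\label{nur}\\
\theta(k)=-3\nu(k)\ln(2k)+\arg\Gamma\bigl(1+\ii\nu(k)\bigr)-2I(k),\qquad
I(k)=\int_{-k}^{k}\frac{\nu(u)-\nu(k)}{k-u}\,\dd u,\label{theta}
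\end{gather}
where $\nu$ is extended as an even function.

\medskip\noindent\textbf{Main result.} \emph{For every $M$ and $L$ there is a time $\tau_*$ with the following property. For either sign of $g$, every state \eqref{init} obeying Eq.~\eqref{class}, and all $\tau\ge\tau_*$,}
\begin{equation}\label{main}
\left(\int_{-L}^{L}\Bigl|\,q\bigl(\tfrac{\tau^2}{4}+y,\tau\bigr)
-e^{\ii\Phi_0+\ii\theta(\tau/2)}\,P_{r(\tau/2)}(y)\Bigr|^2\dd y\right)^{1/2}
=\Ord\!\left(\kappa\,\frac{\ln\tau}{\tau}\right).
\end{equation}

The proof has three steps, whose estimates are given in the appendices. First, Appendix~A shows that for large real $k$
\begin{equation}\label{refl}
R(k)=\rho(k)\,e^{\ii k^3/3}+\Ord\bigl(\kappa |k|^{-3/2}\ln|k|\bigr),\qquad
\rho(k)=\overline{\rho(-k)}=r(k)\,e^{\ii\theta(k)-2\ii\sigma\mu/k}\quad(k>0).
\end{equation}
The Gaussian enters only through the number $\mu=\int(|q(\xi,0)|^2-\kappa^2\Ai^2e^{2a\xi})\,\dd\xi=\Ord(1)$.

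Second, Appendix~B confines the zeros of $\mathcal A$ to a disc whose radius depends only on $M$. All solitons therefore have bounded velocities and are left behind by the lobe.

Third, Appendix~C compares $F$ with $F_0=e^{\ii\Phi_0}\rho(\tau/2)\Ai(y)$, whose Hankel operator is denoted by $H_0$. With $\delta=\kappa\ln\tau/\tau$,
\begin{equation}\label{close}
\|F-F_0\|_{L^2(y>-L)}=\Ord(\delta),\qquad \sup_{y\ge-L}\|H-H_0\|=\Ord(\delta).
\end{equation}

To conclude, note that $(1-\sigma H_0H_0^*)^{-1}$ has norm at most $1$ for $\sigma=-1$, and at most $(1-r^2)^{-1}\le e^{M^2}$ for $\sigma=1$. By Eq.~\eqref{close} and the resolvent identity, replacing $H_0$ by $H$ changes this inverse by $\Ord(\delta)$ at large $\tau$. By the Cauchy--Schwarz inequality, the integral in Eq.~\eqref{marchenko} then changes by $\Ord(\delta)$, uniformly for $y\ge-L$. Hence $q-\mathcal N[F_0]=\Ord(\delta)$ in $L^2(-L,L)$. Finally,
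\[
\mathcal N[F_0]=e^{\ii\Phi_0+\ii\theta(\tau/2)-4\ii\sigma\mu/\tau}P_{r(\tau/2)} .
\]
Since $P_r=\Ord(\kappa)$ on $[-L,L]$, dropping $\mu$ costs only $\Ord(\kappa/\tau)$. This proves Eq.~\eqref{main}.

Equation~\eqref{main} includes the fading of the lobe at $\tau\sim a^{-1/2}$. Before that time, $r$ is close to $r_0=|1-e^{-2\pi\nu_0}|^{1/2}$, and the phase simplifies to
\begin{equation}\label{log}
\Phi_0+\theta(\tau/2)=\frac{\tau\xi}{2}-\frac{\tau^3}{12}-3\nu_0\ln\tau+\arg\Gamma(1+\ii\nu_0)+\Ord(a\tau^2\ln\tau).
\end{equation}
The cubic term is the noninteracting one, and the prefactor of the logarithm is exactly linear in $g$. The logarithm is the counterpart, along the parabola, of the Zakharov--Manakov phase along straight rays \cite{zm}.

An independent check is provided by the known connection formula for $\sigma=1$ \cite{sa,dlmf}, which is not used in the proof. As $u\to\infty$,
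\[
P_{r_0}(-u^2)\simeq\frac{\kappa}{\sqrt{\pi u}}\,
\sin\Bigl(\tfrac23u^3+\tfrac\pi4-3\nu_0\ln(2u)+\arg\Gamma(1+\ii\nu_0)\Bigr).
\]
The amplitude is that of $\kappa\Ai(-u^2)$, which is the selection rule of Ref.~\cite{ruiz}. At $u=\tau/2$, the factor $e^{\ii\theta}$ also restores the initial phase of the inward-travelling half of this wave. This is the starting point of the ray that touches the caustic at time $\tau$.

\subsection{Interaction Dependence of the Cubic Coefficient}

Let $c_3$ be the leading coefficient of the least-squares cubic fit to $\phi$ on $[T-h,T+h]$, with $h/T\in(0,1)$ fixed. The window is assumed to overlap the lobe, in the sense that $\|w\|_2=1$ and $|\int wP_{r_0}\dd y|\ge\kappa/M$. Suppose that $T$ is large and that
\[
\epsilon_T=\bigl(T^{-1}+aT^2\bigr)\ln T
\]
is small. Equations~\eqref{signal}, \eqref{main} and \eqref{log} then give
\begin{equation}\label{phi}
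\phi(\tau)=-\tau^3/12-3\nu_0\ln\tau+\text{const}+\Ord(\epsilon_T)
\end{equation}
on the fit interval. In this subsection the constants may also depend on $h/T$.

Projection on the third Legendre polynomial yields $c_3=\frac{35}{8h^3}\int_{-1}^1(5z^3-3z)\,\phi(T+hz)\,\dd z$. Since $24(5z^3-3z)=\partial_z^3(z^2-1)^3$, three integrations by parts in the logarithmic term lead to
\begin{equation}\label{c3}
c_3=-\frac1{12}-\frac{\nu_0\,\mathcal K(h/T)+\Ord(\epsilon_T)}{T^3},\qquad
\mathcal K(x)=\frac{35}{32}\int_{-1}^1\frac{(1-z^2)^3}{(1+xz)^3}\,\dd z,
\end{equation}
where $\mathcal K(0)=1$. In physical units, for a fit centred at the time $t_{\mathrm c}$, the leading terms read
\begin{equation}\label{slope}
c_3(g)\simeq-\frac{\hbar^3}{12m^3x_0^6}+\alpha\,\frac g\hbar,\qquad
\alpha=-\frac{C^2mx_0}{2\pi\hbar\,t_{\mathrm c}^3}\,\mathcal K(h/T).
\end{equation}

This is a linear law of the kind fitted in Ref.~\cite{pellner}, here for the phase of the Airy lobe with the reference removed. Its small parameter is $\epsilon_T$, and $g$ need not be small. The slope does not depend on the spatial window, and it depends on the Gaussian only through the normalization $C$. The shift of $c_3$ decays as $t_{\mathrm c}^{-3}$, so its interpretation as a modified eigenforce \cite{pellner} can apply only transiently.

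A constant force is included without further work. In the potential $-\mathsf f\xi$ the exact solution is $e^{\ii(\mathsf f\tau\xi-\mathsf f^2\tau^3/6)}\psi(\xi-\mathsf f\tau^2/2,\tau)$ \cite{chenliu}. The cubic term of Eq.~\eqref{log} becomes $-(\mathsf f+\frac12)(\mathsf f+1)\tau^3/6$, and the logarithm is unchanged. The factorized coefficient of Ref.~\cite{pellner2} thus persists at every coupling.

\subsection{Early-Time Cubic Coefficient}

For comparison, the Taylor coefficient at $\tau=0$ can also be found for all $g$. Let $A=\psi(\xi,0)$ be real, and consider a fixed point with $A\ne0$. Time reversal gives $\psi=Ae^{\ell+\ii\varphi}$ with $\ell=\ell_2\tau^2+\dots$ and $\varphi=-U\tau+c_3^{(0)}\tau^3+\dots$. Matching powers of $\tau$ in Eq.~\eqref{gpe} yields
\begin{equation}
U=-\frac{A''}{2A}+\gamma A^2,\qquad \ell_2=\frac{(A^2U')'}{4A^2},\qquad
3c_3^{(0)}=-\frac{U'^2}{2}+\frac{(A^2\ell_2')'}{2A^2}-2\gamma A^2\ell_2 .
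\end{equation}
Hence $c_3^{(0)}$ is a polynomial of degree at most two in $g$. At the peak $\xi_{\mathrm m}\approx-1.019$ of a single packet with $a\to0$, it equals
\begin{equation}
c_3^{(0)}=-\tfrac1{12}+\tfrac23\xi_{\mathrm m}^2U_0+\tfrac13|\xi_{\mathrm m}|U_0^2,\qquad U_0=\gamma A(\xi_{\mathrm m})^2 .
\end{equation}
At early times the response is therefore linear only for weak coupling, in contrast to Eq.~\eqref{slope}.

\section{Conclusion}

The main lobe of an Airy condensate, alone or after a collision with a Gaussian cloud, approaches a Painlev\'e~II profile at any mean-field strength. Its acceleration and cubic phase are unaffected. For weak truncation the interaction adds the phase $-3\nu_0\ln\tau+\arg\Gamma(1+\ii\nu_0)$, which gives the fitted cubic coefficient the explicit linear response of Eq.~\eqref{slope}.

The result is asymptotic. The constant in Eq.~\eqref{main} and the onset time $\tau_*$ depend on $M$ and $L$ and have not been evaluated. The fits of Ref.~\cite{pellner} lie at $\tau\approx1$, between the two regimes treated here, so their numerical slope is not predicted. Detection noise and the Airy--Airy collision are not treated.

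\subsection{Experimental Outlook}

A natural reference is a dilute copy of the Airy packet in a second guide. It follows the same parabola and carries the same $\Phi_0$, so the cubic phase cancels. By Eq.~\eqref{phi}, each doubling of the evolution time then changes the relative phase by $-3\nu_0\ln2$, up to $\Ord(\epsilon_T)$. For a single packet,
\[
\nu_0=\sqrt{2a/\pi}\;e^{-2a^3/3}\,\frac{mx_0\,g}{\hbar^2},
\]
so this phase change gives $g$, with its sign, from the preparation parameters alone. The main requirement is an Airy tail long enough to leave an interval $1\ll\tau\ll a^{-1/2}$. For stronger truncation, Eq.~\eqref{theta} supplies the correction.

\appendix
\numberwithin{equation}{section}

\section{Reflection coefficient}

Let $k>0$ be large, $\varepsilon=\kappa k^{-3/2}\ln k$ and $Z=\operatorname{diag}(1,-1)$. In Appendices A and B, $q$ denotes the initial state. Negative $k$ follow from $v(\xi;-k,q)=\overline{v(\xi;k,\bar q)}$.

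Suppose that a continuous, piecewise smooth matrix $W$ satisfies $\|W^{\pm1}\|=\Ord(1)$ and $\int\|W'-[f]W\|\,\dd\xi=\Ord(\varepsilon)$. Then $W^{-1}v$ changes by only $\Ord(\varepsilon)$, by Gronwall's inequality applied to
\[
(W^{-1}v)'=-W^{-1}(W'-[f]W)\,W^{-1}v .
\]
Terms whose absolute integral is $\Ord(\varepsilon)$ are therefore called negligible. Such a $W$ is constructed on each side of $\xi_*=-k^2/4$.

\subsection{Nonresonant region}

For $\xi\ge\xi_*$, set $K=k+\ii a$ and
\[
z=\kappa e^{-\ii K\xi}\,\frac{\Ai'+\ii K\Ai}{K^2+\xi}+\kappa e^{-\ii k\xi}\Bigl(\frac{\ii G}{k}+\frac{G'}{k^2}\Bigr).
\]
The Airy equation gives
\[
z'-f=-\kappa e^{-\ii K\xi}\,\frac{\Ai'+\ii K\Ai}{(K^2+\xi)^2}+\kappa e^{-\ii k\xi}\,\frac{G''}{k^2}.
\]
Let $d=(1+|\xi|)^{-1/4}$ for $\xi\le0$ and $d=e^{-2\xi}$ for $\xi>0$. In this region $|K^2+\xi|\ge k^2/2$, $q=\Ord(\kappa d)$ and $z=\Ord(\kappa d/k)$. Since $\int d\,\dd\xi=\Ord(k^{3/2})$ and $\int d^3\dd\xi=\Ord(k^{1/2})$, both $z'-f$ and $|q||z|^2$ are negligible. These two terms bound the residual of
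\[
W=(1+[z])\operatorname{diag}(e^{\bar\lambda},e^{\lambda}),\qquad \lambda=\sigma\int_{\xi_*}^{\xi}\bar fz\,\dd\xi' .
\]
The identity $\operatorname{Re}(\bar z'z)=\frac12(|z|^2)'$ gives $\operatorname{Re}\lambda=\Ord(k^{-2})$, so $W^{\pm1}$ is bounded. Also $z(\xi_*)=\Ord(\varepsilon)$ and $z(\infty)=0$.

It remains to find $\Lambda=\operatorname{Im}\lambda(\infty)$. Replacing $K$ by $k$ in the fraction gives
\[
e^{\ii k\xi}z=\frac{\ii kq+\kappa e^{a\xi}\Ai'}{k^2+\xi}+\Ord\bigl(k^{-2}(ae^{a\xi}d+|\xi G|+|G'|)\bigr).
\]
The term with $\Ai'$ is real and contributes to $\Lambda$ only through $G$. Therefore
\[
\Lambda=\frac{\sigma\mu}{k}+\sigma\kappa^2\int_{\xi_*}^\infty\frac{k\,e^{2a\xi}}{k^2+\xi}\,\Ai^2\,\dd\xi+\Ord(k^{-2}).
\]
Now $\Ai^2$ is replaced by its local mean, which is $1/(2\pi\sqrt{-\xi})$ for $\xi<0$ and zero otherwise. The difference has the primitive $\xi\Ai^2-\Ai'^2+\pi^{-1}\sqrt{\max(-\xi,0)}=\Ord(1/(1+|\xi|))$. One integration by parts bounds the error by $\Ord((a+k^{-2})k^{-1}\ln k)$. The substitution $\xi=-u^2$ yields
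\begin{equation}\label{Lambda}
\Lambda=\frac{\sigma\mu}{k}+\int_{-k/2}^{k/2}\frac{\nu(u)}{k-u}\,\dd u+\Ord(\varepsilon_1),\qquad \varepsilon_1=\frac1{k^2}+\frac{a\ln k}{k}.
\end{equation}

\subsection{Reduction of the tail}

For $\xi=-u^2$ with $u\ge k/2$, the Airy asymptotics \cite{dlmf} give
\[
f=f_++f_-+\Ord(\kappa u^{-7/2}),\qquad f_\pm=b\,e^{\pm\ii\beta-\ii k\xi},\qquad
b=\frac{\kappa e^{-au^2}}{2\sqrt{\pi u}},\qquad \beta=\frac\pi4-\frac23u^3 .
\]
Here $\dd\beta/\dd\xi=u$ and $\sigma b^2\dd\xi=-\nu(u)\,\dd u$. The remainder is negligible.

The nonresonant term $f_-$ is removed by extracting from $v$ the factor $1+[z_-]$, with $z_-=\ii f_-/(k+u)=\Ord(\varepsilon)$. The difference $z_-'-f_-$ is negligible because $b/(k+u)$ is monotone, and $b|z_-|^2=\Ord(\kappa u^{-7/2})$ is negligible too. The remaining generator is
\[
[f_+]+[f_++f_-][z_-]-[z_-][f_+]=[f_+]-\ii Z\,\frac{\sigma b^2(1+2\cos2\beta)}{k+u}.
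\]
The cosine is removed by a diagonal rotation through the angle $\sigma b^2\sin(2\beta)/(u(k+u))=\Ord(\kappa^2u^{-3})$. The derivative of its monotone envelope and its effect on $f_+$ are both negligible. The last diagonal term is removed by extracting $e^{-\ii\vartheta Z}$, where
\[
\vartheta(u)=\int_u^k\frac{\nu(u')}{k+u'}\,\dd u' .
\]
This leaves the generator $[f_+e^{2\ii\vartheta}]$.

The variable $s=(k-u)\sqrt{2(k+2u)/3}$ satisfies $\beta-k\xi=k^3/3+\pi/4-s^2/2$ and $\dd\xi/\dd s=s/(k-u)$. The reduced equation is thus
\begin{equation}\label{lz}
\frac{\dd\tilde v}{\dd s}=\bigl[c\,e^{-\ii s^2/2}\bigr]\tilde v,\qquad
c=\kappa e^{-au^2}\sqrt{\frac{k+2u}{6\pi u}}\;e^{\ii(k^3/3+\pi/4+2\vartheta)} .
\end{equation}
The coupling obeys $c=\Ord(\kappa)$ and $\dd c/\dd u=\Ord(\kappa/u)$. At the resonance $u=k$, the quantity $n=\sigma|c|^2$ equals $\nu(k)$.

\subsection{Landau--Zener crossing}

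For constant $c$, Eq.~\eqref{lz} is Zener's problem \cite{zener}. With $\zeta=-e^{\ii\pi/4}s$ and the parabolic cylinder functions $D_p$, one solution is
\[
\tilde v_1=c\,e^{\pi n/4-\ii\pi/4}e^{-\zeta^2/4}D_{\ii n-1}(\zeta),\qquad
\tilde v_2=e^{\pi n/4}e^{\zeta^2/4}D_{\ii n}(\zeta).
\]
Let $Y_-(s;c)$ have this solution as its second column and the solution $(\overline{\tilde v_2},\sigma\overline{\tilde v_1})$ as its first. Set $Y_+(s;c)=Y_-(-s;-c)$, and write $Y_\pm=V_\pm|s|^{-\ii nZ}$ for $\pm s>0$.

On $\arg\zeta=\pi/4$ one has $D_p\sim\zeta^pe^{-\zeta^2/4}$. On $\arg\zeta=-3\pi/4$ the term $-\sqrt{2\pi}\,e^{-\ii\pi p}\zeta^{-p-1}e^{\zeta^2/4}/\Gamma(-p)$ is added. Each term has relative error $\Ord(\zeta^{-2})$, uniformly for bounded complex $p$ \cite{dlmf}. It follows that $V_\pm=1+\Ord(1/s)$, and that $Y_-=Y_+\mathcal T$ with
\begin{equation}\label{T}
\mathcal T_{22}=e^{\pi n},\qquad \mathcal T_{12}=\frac{\sqrt{2\pi}\,c\,e^{\pi n/2-\ii\pi/4}}{\Gamma(1-\ii n)} .
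\end{equation}
The entries of $V_\pm$ are $1$, $c$ or $\bar c$ times entire functions of $n$. Cauchy's estimate therefore bounds their derivatives in $c$ and $\bar c$ by $\Ord(1/s)$ for $|s|\ge1$. For $|s|\le1$ these derivatives are $\Ord(1+|\ln|s||)$, since $Y_\pm$ is smooth. Both bounds are $\Ord(\ln(1+1/|s|))$.

For the varying coupling, define
\[
\Theta(u)=\nu(k)\ln\bigl(\sqrt{2k}\,|k-u|\bigr)+\int_u^k\frac{\nu(u')-\nu(k)}{k-u'}\,\dd u' .
\]
Then $\dd\Theta=-\nu(u)\,\dd u/(k-u)=n\,\dd s/s$, and $\Theta-n\ln|s|\to0$ as $s\to0$. Take $W=V_-(s;c(s))e^{-\ii\Theta Z}$ for $s<0$ and $W=V_+(s;c(s))e^{-\ii\Theta Z}\mathcal T$ for $s>0$, with $\mathcal T$ evaluated at the resonance. This matrix is continuous and bounded, with unit determinant. Its residual comes only from the variation of $c$. As $|s|\ge\sqrt k\,|k-u|$, the integral of the residual is at most a constant times
\[
\int_{k/2}^\infty\frac\kappa u\,\ln\Bigl(1+\frac1{\sqrt k\,|k-u|}\Bigr)\dd u=\Ord(\varepsilon).
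\]
At $u=k/2$ one has $V_+=1+\Ord(\varepsilon)$, by the derivative bound and $V_+(s;0)=1$.

Joining the two regions gives
\begin{equation}\label{joined}
\binom{\mathcal B}{\mathcal A}=e^{\operatorname{Re}\lambda(\infty)-\ii\Omega_-}\,e^{-\ii\Omega_+Z}\binom{\mathcal T_{12}}{\mathcal T_{22}}+\Ord(\varepsilon),
\end{equation}
where $\Omega_+=\Lambda+(\Theta+\vartheta)(k/2)$ and $\Omega_-=(\Theta+\vartheta)(\infty)$. With Eq.~\eqref{Lambda}, the integrals combine to
\[
\Omega_+=\tfrac32\nu(k)\ln(2k)+I(k)+\frac{\sigma\mu}{k}+\Ord(\varepsilon_1),\qquad
\Omega_+-\Omega_-=\mathrm{P}\!\!\int_{-\infty}^{\infty}\frac{\nu(u)\,\dd u}{k-u}+\Ord\Bigl(\frac{\ln k}{k}\Bigr),
\]
where P denotes the principal value. Since $|\Gamma(1-\ii n)|^2=\pi n/\sinh\pi n$, Eq.~\eqref{T} gives
\[
\mathcal T_{12}/\mathcal T_{22}=r(k)\exp\bigl(\ii k^3/3+\ii\arg\Gamma(1+\ii\nu(k))\bigr).
\]
The phase error contributes $r\varepsilon_1=\Ord(\kappa e^{-ak^2}\varepsilon_1)=\Ord(\varepsilon)$ to $R$. This proves Eq.~\eqref{refl}. The second row of Eq.~\eqref{joined} shows in addition that, for large real $k$,
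\begin{equation}\label{A0}
\mathcal A(k)=\mathcal A_0(k+\ii0)+\Ord\Bigl(\frac{\ln|k|}{|k|}\Bigr),\qquad
\mathcal A_0(k)=\exp\Bigl(\ii\int_{-\infty}^\infty\frac{\nu(u)\,\dd u}{k-u}\Bigr).
\end{equation}

\section{Complex wavenumbers}

This appendix shows that there is a $k_0\ge1$, depending only on $M$, such that $\mathcal A$ has no zeros with $|k|\ge k_0$ and $\operatorname{Im}k\ge0$, and
\begin{equation}\label{strip}
R(k)=\Ord(\kappa/\eta)\qquad\text{for }|k|\ge k_0,\quad 0<\eta=\operatorname{Im}k\le k_0 .
\end{equation}
Let $\hat v_1=e^{\ii k\xi}v_1$. Equation~\eqref{zs} implies $(|\hat v_1|^2-\sigma|v_2|^2)'=-2\eta|\hat v_1|^2$, so $|\hat v_1|^2-\sigma|v_2|^2\le-\sigma$ for $\eta\ge0$. Also $\int|q|e^{\eta\xi}\dd\xi=\Ord(\kappa/\eta)$ for bounded $\eta>0$.

For repulsion, $|\mathcal A|\ge1$ and $|\hat v_1/v_2|<1$. The identity $(v_1/v_2)'=e^{-\ii k\xi}(q-\bar q\,\hat v_1^2/v_2^2)$ then gives $|R|\le2\int|q|e^{\eta\xi}\dd\xi$.

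For attraction, $|v_2|\le1$. Hence $|\mathcal A|\le1$ and $|\mathcal B|\le\int|q|e^{\eta\xi}\dd\xi$. In the upper half-plane, $e^{-M^2/2}\le|\mathcal A_0|\le1$. The bounded analytic function $\mathcal A-\mathcal A_0$ is the Poisson integral of its boundary values. By Eq.~\eqref{A0}, these have a bounded majorant that depends only on $M$ and vanishes at infinity. Thus $\mathcal A-\mathcal A_0\to0$ uniformly as $|k|\to\infty$, and $|\mathcal A|\ge\frac12e^{-M^2/2}$ for $|k|\ge k_0$. Equation~\eqref{strip} follows in both cases.

\section{Kernel near the caustic}

To prove Eq.~\eqref{close}, fix a smooth cutoff $\chi$ that equals $1$ on $[-\frac1{16},\frac1{16}]$ and vanishes outside $[-\frac18,\frac18]$. Give the semicircle in $\mathcal C$ the radius $k_0$, and let $\tau>16k_0$ and $\tau^2\ge16(L+1)$. The integral \eqref{kernel} is split by $\chi(\operatorname{Re}k/\tau)$. Any contribution of size
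\begin{equation}\label{enough}
\Ord\bigl(\delta/(y+L+1)\bigr),\qquad y\ge-L,
\end{equation}
satisfies both bounds in Eq.~\eqref{close}, because the kernel $1/(s+s')$ has norm $\pi$ by Hilbert's inequality.

\emph{Low wavenumbers.} The contour is lifted into the upper half-plane, as is done for one-sided decay in Ref.~\cite{grudsky}, using a $\bar\partial$ extension in the manner of Ref.~\cite{mm}. For $k=k_1+\ii\eta$, extend the cutoff as $\chi(k_1/\tau)+\ii(\eta/\tau)\chi'(k_1/\tau)$. Its $\bar\partial$ derivative is $\ii\eta\chi''/(2\tau^2)$. On its support,
\[
|e^{\ii k\xi-\ii k^2\tau/2}|=e^{-\eta(\xi-k_1\tau)}\le e^{-\eta X},\qquad X=y+\tau^2/8\ge\max(\tau^2/16,\;y+L+1).
\]
Stokes' theorem moves the contour to $\eta=k_0$. By Eq.~\eqref{strip}, the new line integral is $\Ord(\kappa\tau e^{-k_0X})$ and the area integral is $\Ord(\kappa/(\tau X))$. Both obey Eq.~\eqref{enough}.

\emph{Remainder at high wavenumbers.} On $|k|\ge\tau/16$, the remainder in Eq.~\eqref{refl} has $L^2$ norm $\Ord(\delta)$ and supremum $\Ord(\delta\tau^{-1/2})$. Plancherel's theorem and the Fourier bound on $\|H\|$ give both estimates in Eq.~\eqref{close} for this part.

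\emph{Leading term.} For $k\ge2$ and $j\le2$, the functions $(k\partial_k)^j\nu$, $(k\partial_k)^jr/\kappa$ and $(k\partial_k)^jI$ are bounded uniformly in $a$. For the first two this follows from their form as functions of $ak^2$. For the third, write $\nu_j=(k\partial_k)^j\nu$, so that
\[
(k\partial_k)^jI=\int_{-1}^1\frac{\nu_j(kx)-\nu_j(k)}{1-x}\,\dd x,\qquad
|\nu_j(kx)-\nu_j(k)|\le\|\nu_{j+1}\|_\infty\,\bigl|\ln|x|\bigr| .
\]
Consequently $\rho_1(k)=(1-\chi(k/\tau))\rho(k)$ satisfies $\rho_1',\rho_1''=\Ord(\delta)$ on the whole real line.

With $k=\tau/2+p$, the total phase is
\[
k^3/3+k\xi-k^2\tau/2=\Phi_0+p^3/3+py .
\]
The leading term therefore equals $F_0+e^{\ii\Phi_0}J$, where
\[
J=\frac1{2\pi}\int\Delta(p)\,e^{\ii(p^3/3+py)}\,\dd p,\qquad \Delta(p)=\rho_1(\tau/2+p)-\rho_1(\tau/2).
\]
Here $\Delta=\Ord(\delta|p|)$ and $\Delta',\Delta''=\Ord(\delta)$. Let $\omega=p^2+y+L+1\ge1$. The operator $\omega^{-1}(L+1-\ii\partial_p)$ leaves the exponential unchanged, and $|\omega'|,|\omega''|\le2\omega$. Two integrations by parts give
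\[
J=\Ord\Bigl(\delta\int\frac{1+|p|}{\omega^2}\,\dd p\Bigr)=\Ord\Bigl(\frac{\delta}{y+L+1}\Bigr).
\]
This is of the form \eqref{enough} and completes the proof of Eq.~\eqref{close}.

\end{document}
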